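\documentclass{amsart}
\usepackage{amssymb,amsfonts,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Md}{M^{\diamond}}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\trianglelefteq}

\title{The types of recursively defined well-quasi-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given a construction $W$ on well partial orders, let $T(W)$ be the order on
finite trees in which the children of each vertex are arranged according to $W$.
Weiermann conjectured that the maximum linearization of $T(W)$ is
$\vt(o(W(\Om)))$, where $\Om$ is the first uncountable ordinal and $\vt$ is the
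usual collapsing function, provided $o(W(\Om))\ge\Om^3$.  We prove this for every
$W$ built from countable well partial orders by disjoint unions, products,
strings, multisets and binary trees.  We also allow the recursion to be nested
inside $W$.  As a consequence we determine, for every $n$, the maximum
linearization of Friedman's order on $n$-labeled trees with the gap condition.
\end{abstract}

\maketitle

\section{Introduction}

Every well-quasi-order $Y$ has a longest linearization, whose order type $o(Y)$
is called the \emph{type} of $Y$. \cite{DJP}  So each theorem saying that some
construction preserves well-quasi-orders raises the question of what that
construction does to types.  For disjoint unions, products and finite strings,
the answer goes back to de Jongh, Parikh and Schmidt. \cite{DJP,Schmidt}

Such answers can be composed.  This is how Altman bounds the type of the
finite-image sequences of length less than $\omega^k$: he covers them by strings
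over a finite tower of finite power sets. \cite{Altman}  Composition stops
working when the tower has no top.  That happens at length $\omega^\omega$, where
Chopra and Pakhomov found that the indecomposable sequences amount to the trees
generated recursively by the finite power set. \cite{CP}  It also happens in
Kruskal's theorem and its relatives, and these have had to be treated one
family at a time. \cite{Schmidt,RW,FW,Smirnov}  Here we take up the general
question.  If we know what a construction $W$ does to types, do we know the type
of the order that $W$ generates?

Write $T(W)$ for this order.  Its elements are finite trees, the children of a
vertex form an element of $W(T(W))$, and trees are compared by homeomorphic
embedding.  Thus $W(X)=X^*$ gives Kruskal's ordered trees.  In 2009 Weiermann
proposed that the type of $T(W)$ should be found by applying $W$ to
$\Om=\omega_1$ and collapsing the result to a countable ordinal. \cite{Weiermann}
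His conjecture is that $o(T(W))=\vt(o(W(\Om)))$ whenever $o(W(\Om))\ge\Om^3$, for
$W$ built from the standard constructions; see \cite{Veblen,Howard,thesis}.  The
formula agrees with Schmidt's results on labeled trees.  Van der Meeren, Rathjen
and Weiermann verified it for several further choices of $W$, reaching the large
Veblen ordinal and the Bachmann--Howard ordinal. \cite{Veblen,Howard}  To our
knowledge the general statement has remained open.  We prove it, with a weaker
hypothesis and for a larger class of constructions.

\begin{thm}
\label{main}
Let $W(X)$ be built from $X$ and countable well partial orders using disjoint
unions, products, strings, either of the two multiset orders, leaf-labeled binary
trees, and leaf-labeled trees generated by earlier constructions of type at
least $\Om^2\omega$ on $\Om$ (see Definition~\ref{expr}).  Then
\[ o(T(W))\le\vt(o(W(\Om))), \]
and equality holds if $o(W(\Om))\ge\Om^2\omega$.  The ordinal $o(W(\Om))$ is
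computed from the expression for $W$ by the rules of Definition~\ref{values}.
\end{thm}

Some hypothesis is needed for equality, since $T(X\times X)$ has type $\eps_0$
while $\vt(\Om^2)=\Gamma_0$.

The reason for allowing nested recursion is Friedman's gap condition.  Consider
finite rooted trees with labels in $\{0,\ldots,n-1\}$.  A \emph{gap embedding}
is an injection $f$ preserving meets and labels such that, if $b$ is a child of
$a$, every vertex strictly between $f(a)$ and $f(b)$ has label at least that of
$b$.  It is \emph{strong} if, in addition, every ancestor of the image of the
root has label at least that of the root.  Friedman proved that these trees are
well-quasi-ordered, and that $\Pi^1_1$-$\mathsf{CA}_0$ does not prove this for
all $n$ at once. \cite{Simpson}  Exact types are known for sequences with the gap
condition \cite{SS,linear,Uftring}, and trees with two labels were studied in
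\cite{Howard,thesis}, but we know of no determination for trees with $n$ labels.
It can be stated using the collapsing functions $\vt=\vt_1,\vt_2,\ldots$ of
Definition~\ref{theta}, where $\vt_m$ takes values below $\Om_m=\omega_m$.

\begin{thm}
\label{gap}
Put $\gamma_{0,m}=\Om_m$ for $m\ge1$, and for $n\ge1$ and $m\ge0$ put
\[
\gamma_{n,m}=\vt_{m+1}\Bigl(\gamma_{0,m+1}^{\,\omega}+
\vt_{m+1}\bigl(\gamma_{1,m+1}^{\,\omega}+\cdots+
\vt_{m+1}(\gamma_{n-1,m+1}^{\,\omega})\cdots\bigr)\Bigr).
\]
The finite trees with $n\ge 1$ labels have type $\vt_1(\gamma_{n-1,1}^{\,\omega})$
under gap embeddings, and type $\gamma_{n,0}$ under strong gap embeddings.  This
holds both for unordered and for ordered trees.
\end{thm}

For one, two and three labels, the first of these types is
\[
\vt_1(\Om_1^\omega),\qquad \vt_1\bigl(\vt_2(\Om_2^\omega)^\omega\bigr),\qquad
\vt_1\Bigl(\vt_2\bigl(\Om_2^\omega+
\vt_2(\vt_3(\Om_3^\omega)^\omega)\bigr)^\omega\Bigr).
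\]
We claim no novelty for the first two values.

The upper bound, in Section~\ref{secupper}, uses the method of left sets from
\cite{DJP,Schmidt,RW}, and lifts maps from $W$ to $T(W)$ as in \cite{Veblen}.
What we add is a single class of schemes which is closed under taking left sets
and in which the coefficients of the ordinals stay under control.  The lower
bound, in Section~\ref{seclower}, codes ordinal terms by trees, as in
\cite{Simpson,Veblen,FRW}.  For general $W$ there are two new obstacles: we must
find room inside $W$ for Cantor normal forms, and large constants in $W$ produce
ordinals that are not values of $\vt$ at any available argument.  That gap
conditions arise from nested recursion is due to Hasegawa \cite{Hasegawa} and
Freund \cite{Freund}, and Section~\ref{secgap} uses Freund's decomposition.

\section{Preliminaries}
\label{prelim}

We identify equivalent elements and work with partial orders.  A map $\varphi$ is
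a \emph{quasi-embedding} if $\varphi(a)\le\varphi(b)$ implies $a\le b$.  The type
$o(Y)$ is the largest ordinal that quasi-embeds in $Y$.  The \emph{left set} of
$y\in Y$ is $L(y)=\{z:y\not\le z\}$, and $o(Y)=\sup_y(o(L(y))+1)$. \cite{DJP}
Natural sum and product are written $\oplus$ and $\otimes$.

If $o(Y)=\omega^{a_1}+\cdots+\omega^{a_r}$ in Cantor normal form, then $Y$ can be
partitioned into sets of types $\omega^{a_1},\ldots,\omega^{a_r}$.  Indeed, a
minimal lower set $Y_1$ of type at least $\omega^{a_1}$ has type exactly
$\omega^{a_1}$, and $o(Y)$ lies between the ordinary and the natural sum of
$o(Y_1)$ and $o(Y\setminus Y_1)$, which here coincide.

There are two standard orders on finite multisets over $Y$.  In $\Md(Y)$, we have
$w\le w'$ if there is an injection $f$ from $w$ to $w'$ with $a\le f(a)$ for all
$a$.  In $M(Y)$ the map $f$ need not be injective, but we require $a<f(a)$
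whenever $f(a)$ has another preimage.  In both orders, adding a fixed element is
a quasi-embedding, and so is prefixing a fixed letter in Higman's order $Y^*$.
We call $\amalg$, $\times$, ${}^*$, $M$ and $\Md$ the \emph{basic operations}.

\begin{thm}[\cite{DJP,Schmidt,Weiermann,Veblen}]
\label{basic}
Put $a'=a+1$ if $a$ is an epsilon number plus a finite ordinal, and $a'=a$
otherwise.  For $\alpha=\sum_i\omega^{a_i}$ in Cantor normal form put
$\hat\alpha=\sum_i\omega^{a_i'}$.  Let $h(0)=1$ and
$h(\alpha)=\omega^{\omega^{-1+\alpha'}}$ for $\alpha>0$.  Then the five basic
operations act on types by
\[ \alpha\oplus\beta,\qquad\alpha\otimes\beta,\qquad h(\alpha),\qquad
\omega^\alpha,\qquad\omega^{\hat\alpha}. \]
\end{thm}

For each construction $W$ that we consider, an element $w\in W(Y)$ is a finite
object, some positions of which carry labels from $Y$.  The set of these labels
is the \emph{support} $\supp w$.  Any map $\varphi:Y\to Y'$ induces a relabeling
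$W(\varphi):W(Y)\to W(Y')$.

\begin{defn}
The order $T_V(Y)$ is generated by \emph{leaves} $y\in Y$ and \emph{nodes}
$\circ[v]$ with $v\in V(T_V(Y))$.  The \emph{children} of $\circ[v]$ are the
elements of $\supp v$.  Recursively, $s\le t$ if one of the following holds:
\begin{enumerate}
\item $s$ and $t$ are leaves and $s\le t$ in $Y$;
\item $s=\circ[v]$, $t=\circ[v']$ and $v\le v'$;
\item $s\le r$ for some child $r$ of $t$.
\end{enumerate}
The support of a tree is the set of leaves occurring in it.  The order $T(V)$ is
defined in the same way from a single leaf $\circ$, which is declared to be below
every tree.
\end{defn}

\begin{defn}
\label{expr}
The \emph{expressions} are generated from the variable $X$ and the nonempty
countable well partial orders by the basic operations and by the following rule:
if $U$ and $V$ are expressions, and $V$ is either $X\times X$ or large, then
$T_V(U)$ is an expression.  Here $V$ is \emph{large} if
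$o(V(\Om))\ge\Om^2\omega$.  The variable of the subscript $V$ is bound.
\end{defn}

It is standard that these definitions give partial orders, and the minimal bad
sequence argument shows that they preserve well partial orders.
\cite{Freund,FRW}  We will also use the following standard properties.

\begin{prop}
\label{normal}
Let $W$ be an expression, $w,w'\in W(Y)$, and $\varphi,\psi:Y\to Y'$.
\begin{enumerate}
\item If $w\le w'$, each element of $\supp w$ is below an element of $\supp w'$.
\item Suppose $\varphi(a)\le\varphi(b)$ implies $a\le b$ for $a\in\supp w$ and
$b\in\supp w'$.  Then $W(\varphi)w\le W(\varphi)w'$ implies $w\le w'$.
\item If $\varphi\le\psi$ on $\supp w$, then $W(\varphi)w\le W(\psi)w$.
\end{enumerate}
\end{prop}

\begin{proof}
Induct on $W$, and for trees on their construction.  The one point to notice is
the strict inequality in the definition of $M(U)$.  In (2), if
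$U(\varphi)u<U(\varphi)u'$, then $u\le u'$ by induction and $u\ne u'$, so $u<u'$.
\end{proof}

In particular, our constructions preserve quasi-embeddings.  Also, give leaves
height $0$, and give a node the least positive height exceeding the heights of
its children.  Then by (1) height is monotone.

An expression is \emph{constant} if $X$ does not occur freely in it.  The
\emph{pure} expressions are $X$; the results of applying ${}^*$, $M$, $\Md$ or
$T_V$ to a nonconstant expression; unions of two pure expressions; and products
with a pure factor.  By distributivity, a nonconstant expression can be rewritten
as $V$ or $V\amalg C$ with $V$ pure and $C$ constant.  Moreover
$T_{V\amalg C}(U)\cong T_V(U\amalg C)$, and $V$ is large if $V\amalg C$ is.  So we
assume from now on that \emph{all subscripts are pure, and every constant
subexpression has been replaced by the order it denotes}.

We turn to ordinals.  Let $E(\beta)$ be the finite set of epsilon numbers in the
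iterated Cantor normal form of $\beta$.  That is, $E(\beta)=\{\beta\}$ if $\beta$
is an epsilon number, and otherwise $E(\sum_i\omega^{a_i})=\bigcup_iE(a_i)$.  For
each function in Theorem~\ref{basic}, the set $E$ of the value is the union of
the sets $E$ of the arguments, except for multiplication by $0$.

Put $\Om_0=0$ and $\Om_n=\omega_n$ for $n\ge1$.  Fix an integer $N$ greater than
the depth to which tree operators are nested in the expression we want to
analyze.  We use the stepwise collapsing functions; compare \cite{RW,Wilken}.

\begin{defn}
\label{theta}
We define $D_n$ and $k_n$ for $1\le n\le N+1$, and $\vt_n$ for $1\le n\le N$, by
downward recursion.  Let $D_n$ be the least set that contains all ordinals below
$\Om_n$ and all $\Om_m$ with $n\le m\le N$, contains $\beta$ whenever it includes
$E(\beta)$, and is closed under $\vt_m$ for $m>n$.  On $D_n$ put
\begin{gather*}
k_n(\eps)=\eps\ \text{ for epsilon numbers }\eps<\Om_n,\qquad
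k_n(\Om_m)=0\ \text{ for }m\ge n,\\
k_n(\vt_m(\gamma))=k_n(\gamma)\ \text{ for }m>n,\qquad
k_n(\beta)=\max\{k_n(\eps):\eps\in E(\beta)\},
\end{gather*}
with $\max\emptyset=0$.  Outside $D_n$ put $k_n=\Om_n$, so that the last two
equations hold everywhere.

An epsilon number $\delta$ with $\Om_{n-1}<\delta<\Om_n$ is
\emph{$\alpha$-closed} if $\vt_n(\beta)<\delta$ for every $\beta<\alpha$ with
$k_n(\beta)<\delta$.  For $\alpha\in D_n\cap\Om_{n+1}$, let $\vt_n(\alpha)$ be the
least such $\alpha$-closed $\delta$ with $\delta>k_n(\alpha)$.
\end{defn}

This exists because $\Om_n$ is regular and, for $\delta<\Om_n$, fewer than $\Om_n$
ordinals $\beta$ have $k_n(\beta)<\delta$.  We need four facts.
\begin{enumerate}[(K1)]
\item For $\beta<\Om_n$, $k_n(\beta)$ is the largest epsilon number at most
$\beta$, or $0$ if there is none.
\item $k_i(k_n(\beta))\le k_i(\beta)$ for $i\le n$ and $\beta\in D_n$.
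\item If $\beta<\alpha$ and $k_n(\beta)<\vt_n(\alpha)$, then
$\vt_n(\beta)<\vt_n(\alpha)$.  In particular $\vt_n$ is injective, so the
definition of the $k_i$ is unambiguous.
\item An epsilon number $\xi$ with $\Om_{n-1}<\xi<\Om_n$ which is not
$\alpha$-closed equals $\vt_n(\beta)$ for some $\beta<\alpha$.
\end{enumerate}
Facts (K1) and (K3) are immediate, and (K2) is an induction on the generation of
$D_n$.  For (K4), take the least $\beta$ with $k_n(\beta)<\xi\le\vt_n(\beta)$.
Then $\xi$ is $\beta$-closed, so $\vt_n(\beta)\le\xi$.

\begin{rem}
Below $\eps_{\Om+1}$, our $\vt=\vt_1$ is the function of \cite{RW}.  Some authors
allow all powers of $\omega$ as values.  That variant takes the value
$\vt(\beta)$ at $\Om+\beta$, so the two agree from $\Om\omega$ on.
\end{rem}

\begin{defn}
\label{values}
The \emph{value} $|W|_n$ of an expression at level $n\ge1$ is defined as follows,
as long as no index above $N$ is needed.  Put $|X|_n=\Om_n$ and $|C|_n=o(C)$, and
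treat the basic operations by the functions of Theorem~\ref{basic}.  Put
$|T_V(U)|_n=t_V(|U|_n)$, where
\[ t_V(\Om_m+\rho)=\vt_{m+1}(\|V\|_{m+1}+\rho)\qquad(m\ge0,\ \rho<\Om_{m+1}). \]
Here $\|V\|_m$ is $|V|_m$ if $V$ is large, and $0$ if $V=X\times X$.
\end{defn}

All values lie in $D_1$, and induction on $W$ gives two more facts.
\begin{enumerate}[(V1)]
\item If $W$ is nonconstant then $\Om_n\le|W|_n<\Om_{n+1}$.  If $W$ is pure then
$|W|_n$ is a multiple of $\Om_n$.
\item For $1\le i\le n$, $k_i(|W|_n)$ is the maximum of $k_1(o(C))$ over the
constants $C$ in $W$, including those in subscripts.
\end{enumerate}

\section{Proof of the upper bound}
\label{secupper}

We want to describe each left set of $T(W)$ by something of smaller value.
Expressions are too few for this.  If we forbid a tree in $T_V(Y)$, then smaller
trees over $Y$ become part of the data at each node, and the node then depends on
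two variables.  So we enlarge the class.

\begin{defn}
\emph{Schemes} and their values are defined together.  A countable well partial
order $C$, possibly empty, has value $o(C)$, and the variable $X_i$ has value
$\Om_i$ for $1\le i\le N$.  Schemes are closed under the basic operations and the
operators $T_V$, with values computed as in Definition~\ref{values} whenever
these are defined.  Finally, if $|U|<\Om_{m+1}$ with $1\le m\le N$, then
$\mu X_m.U$ is a scheme of value $\vt_m(|U|)$.  It denotes $T(U)$, with $U$ read
as a construction in the variable $X_m$.
\end{defn}

A scheme of value $0$ denotes the empty order, and we always replace a product
having such a factor by $\emptyset$.  Consequently $|W|\ge\Om_i$ whenever $X_i$
is free in $W$.  Proposition~\ref{normal} holds for schemes, in each variable,
with the same proof.

\begin{defn}
An epsilon number $\delta$ with $\Om_{i-1}<\delta<\Om_i$ \emph{covers} $\beta$
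\emph{at level $i$} if $k_i(\beta)<\delta$ and $\delta$ is
$k_{i+1}(\beta)$-closed.
\end{defn}

\begin{prop}
\label{cover}
\leavevmode
\begin{enumerate}
\item If $E(\beta)\subseteq E(\alpha)$, then $\vt_i(\alpha)$ covers $\beta$ at
level $i$.
\item Suppose $\delta$ covers $|W|$ at level $i$, and $|W|\ge\Om_i$.  Then
$\delta$ covers the value of each immediate subscheme of $W$.  If $W=T_V(U)$ and
$\Om_m\le|U|<\Om_{m+1}$, it also covers $\|V\|_{m+1}$.
\item If $W$ is an expression, $m\ge1$, and $\delta$ covers $|W|_{m+1}$ at level
$m+1$, then $|W|_m<\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), $k_i(\beta)\le k_i(\alpha)$ and $k_{i+1}(\beta)\le\alpha$.

For (2), we check that neither $k_i$ nor $k_{i+1}$ increases.  For a basic
operation this holds because $E$ does not grow.  Otherwise $|W|=\vt_l(\alpha)$
with $l>i$, and each ordinal $\beta$ in question has
$E(\beta)\subseteq E(\alpha)\cup\{\Om_{l-1}\}$.  For $j<l$ this gives
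$k_j(\beta)\le k_j(\alpha)=k_j(|W|)$, and it gives $k_l(\beta)<|W|=k_l(|W|)$.

For (3), induct on $W$, for all $m$ at once.  The cases of $X$ and of constants
hold because $\delta>\Om_m$.  The basic operations follow from (2), since an
epsilon number is closed under their functions.  Let $W=T_V(U)$ and
$|U|_m=\Om_m+\rho$.  By (2) and induction, $\rho<\delta$.  By (1), $|W|_{m+1}$
covers $\|V\|_{m+2}$ at level $m+2$, so $\|V\|_{m+1}<|W|_{m+1}$ by induction.
Thus $\beta=\|V\|_{m+1}+\rho$ is less than $|W|_{m+1}$, and
$k_{m+1}(\beta)<\delta$ by (V2).  Since $k_{m+2}(|W|_{m+1})=|W|_{m+1}$, the
ordinal $\delta$ is $|W|_{m+1}$-closed.  So $|W|_m=\vt_{m+1}(\beta)<\delta$.
\end{proof}

To pass a quasi-embedding through a recursion, we have to know that it introduces
no new labels.  Labels may themselves be trees with labels of lower level, so we
keep track of those too.

\begin{defn}
An \emph{environment} $Q$ consists of disjoint partial orders $Q_1,\ldots,Q_n$,
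with $n\le N$, and for each $q\in Q_i$ a set $\cl(q)$ with
$q\in\cl(q)\subseteq\{q\}\cup Q_1\cup\cdots\cup Q_{i-1}$.  If $|W|<\Om_{n+1}$, we
obtain an order $W(Q)$ by reading $X_i$ as $Q_i$.  For $w\in W(Q)$ let $\cl(w)$ be
the union of the $\cl(q)$ with $q\in\supp w$.  A set $S\subseteq W(Q)$
\emph{reduces to} $W'$ if there is a quasi-embedding $g:S\to W'(Q)$ with
$\cl(g(w))\subseteq\cl(w)$ for all $w\in S$.
\end{defn}

Reductions can be composed, and by Proposition~\ref{normal} they can be applied
inside a basic operation or a $T_V$.

\begin{prop}
\label{left}
Let $Q$ be an environment of length $n$, let $|W|<\Om_{n+1}$, and let
$w\in W(Q)$.  Suppose that for each $i$ and each $q\in Q_i\cap\supp w$, the set
$L(q)\subseteq Q_i$ reduces to a scheme $R_q$ with $|R_q|<\Om_i$.  Then $L(w)$
reduces to a scheme $W'$ with $|W'|<|W|$, such that for every $i\le n$:
\begin{enumerate}
\item[$(*)$] if $\delta$ covers $|W|$ at level $i$, and $k_i(|R_q|)<\delta$ for all
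$q\in\supp w$, then $k_i(|W'|)<\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on the depth to which operators other than $\amalg$ and $\times$ are
nested in $W$, counting those in subscripts.  If $|W|<\Om_i$, then $(*)$ follows
from $|W'|<|W|$ and (K1).  So in checking $(*)$ we may assume $|W|\ge\Om_i$, and
then Proposition~\ref{cover}(2) lets us use $(*)$ for subschemes with the same
$\delta$.  In particular, $(*)$ is automatic when $W'$ is assembled by basic
operations from finite constants, immediate subschemes of $W$, and schemes
supplied by the induction.

\emph{Unions and products.}  Call a scheme \emph{prime} if it is a constant whose
type is a power of $\omega$; a variable; of the form $U^*$, $T_V(U)$ or
$\mu X_m.U$; or of the form $M(U)$ or $\Md(U)$ with $|U|$ a power of $\omega$.
The value of a prime is a power of $\omega$.  Partition the constants as in
Section~\ref{prelim}, distribute products over unions, and use
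$M(U_1\amalg U_2)\cong M(U_1)\times M(U_2)$ and $M(\emptyset)=1$, and likewise for
$\Md$.  This quasi-embeds $W$ in a finite union of products of primes.  It
preserves the value and the supports, and does not increase the depth.  A
quasi-embedding $g$ sends $L(w)$ into $L(g(w))$, so we may assume $W$ has this
form.

In a union, we only need to treat the summand containing $w$.  In a product
$A_1\times\cdots\times A_r$ of primes, an element of $L(w)$ fails to be above $w$
in some coordinate.  So, once the primes are treated, $L(w)$ reduces to
$\coprod_lA_1\times\cdots\times A_l'\times\cdots\times A_r$.  Each summand has
value less than $|W|$, which is a power of $\omega$, so the union does too.

We may now assume $W$ is prime.  For a constant take $W'=L(w)$, and for a
variable take $W'=R_w$.  Below, $U_u$ denotes the scheme that the induction gives
for $L(u)\subseteq U(Q)$.

\emph{Strings.}  Let $W=U^*$ and $w=u_1\cdots u_d$.  Match $w$ greedily against a
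string in $L(w)$.  The matching stops after $l<d$ letters, and the string lies in
$L(u_1)^*\,U\,L(u_2)^*\cdots U\,L(u_{l+1})^*$.  So we may take
\[ W'=\coprod_{l<d}U_{u_1}^*\times U\times U_{u_2}^*\times\cdots\times
U\times U_{u_{l+1}}^*. \]
The function $h$ is strictly increasing.  For $\alpha>0$, the ordinal $h(\alpha)$
exceeds $\alpha$ and is closed under $\oplus$ and $\otimes$.  Hence $|W'|<|W|$.

\emph{Multisets.}  Let $|U|=\omega^a$.  Suppose $W=\Md(U)$ and $w$ has $d$
elements.  A multiset in $L(w)$ has fewer than $d$ elements outside
$\bigcup_{u\in w}L(u)$.  Listing these separately, we may take
\[ W'=\Md\Bigl(\coprod_{u\in w}U_u\Bigr)\times(1\amalg U)^d. \]
The ordinal $|W|=\omega^{\omega^{a'}}$ is closed under $\oplus$ and $\otimes$ and
exceeds $\omega^a$.  It also exceeds the value of the first factor, because $b<a$
implies $b'<a'$.  So $|W'|<|W|$.

Suppose $W=M(U)$.  If $a=0$, then $W$ is a copy of $\omega$ and $L(w)$ is finite.
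Otherwise, for $z\in L(w)$, some $u\in w$ is strictly below no element of $z$.
So $z$ is a multiset over $L(u)\cup\{u\}$.  Take
$W'=\coprod_{u\in w}M(U_u\amalg1)$, which has smaller value because $\omega^a$ is
a limit.

\emph{Recursion.}  Let $W=\mu X_m.U$ and $T=W(Q)$.  Form a new environment from
$Q_1,\ldots,Q_{m-1}$ and $Q_m=T$, where the new $\cl(t)$ is the old one with $t$
added.  We construct the required scheme $R_t$ for each subtree $t$ of $w$, by
induction on height.  Put $R_\circ=\emptyset$.

Let $t=\circ[u]$.  The children $r$ of $t$ have $|R_r|<|W|<\Om_m$, so the main
induction applies to $u$ in the new environment.  It gives a reduction $g$ of
$L(u)$ to some $U'$ with $|U'|<|U|$.  Now $|W|$ covers $|U|$ at level $m$, and
exceeds $|R_q|$ for every $q\in\supp u$.  So $(*)$ gives $k_m(|U'|)<|W|$.  By
(K3), the scheme $R_t=\mu X_m.U'$ has value less than $|W|$.  For $i<m$ we have
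$k_i(|R_t|)=k_i(|U'|)$, so $(*)$ for $R_t$ follows from $(*)$ for $U'$ and for
the $R_r$.

If $\circ[v]\in L(t)$, then $v\in L(u)$ and all children of $\circ[v]$ lie in
$L(t)$.  Moreover, each label of $g(v)$ from $Q_m$ is such a child.  So we can
define $g^\sharp$ on $L(t)$ by
\[ g^\sharp(\circ)=\circ,\qquad
g^\sharp(\circ[v])=\circ[U'(g^\sharp)(g(v))], \]
relabeling in the variable $X_m$ only.  Inductively, $g^\sharp$ does not enlarge
the old $\cl$.  Suppose $g^\sharp(s)\le g^\sharp(s')$; we show $s\le s'$ by
induction on $s'$.  We may assume $s=\circ[v]$, and then $s'=\circ[v']$.  If
$g^\sharp(s)$ is below a child of $g^\sharp(s')$, then $s$ is below a child of
$s'$.  Otherwise Proposition~\ref{normal}(2) gives $g(v)\le g(v')$, so $v\le v'$.
Thus $g^\sharp$ reduces $L(t)$ to $R_t$.

\emph{Leaf-labeled trees.}  Let $W=T_V(U)$, and $|U|=\Om_m+\rho$ with
$\rho<\Om_{m+1}$.  Put $\alpha_0=\|V\|_{m+1}$, so that
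$|W|=\vt_{m+1}(\alpha_0+\rho)>|U|$.  Again we construct $R_t$ by induction on the
subtree $t$ of $w$.

If $t$ is a leaf $u$, then $L(t)=T_V(L(u))$ reduces to $T_V(U_u)$.  When
$|U_u|\ge\Om_m$ we take this as $R_t$.  Its value is $\vt_{m+1}(\alpha_0+\rho')$
with $\rho'<\rho$, which is less than $|W|$ by (K3), and $(*)$ is inherited from
$U_u$.  When $|U_u|<\Om_m$ we take $R_t=T_V(U_u\amalg X_{m-1})$, omitting
$X_{m-1}$ if $m=1$.  Then
\[ |R_t|=\vt_m(\beta)<\Om_m<|W|,\qquad\text{where }\beta=\|V\|_m+\rho', \]
$\rho'<\Om_m$, and $E(\rho')\subseteq E(|U_u|)\cup\{\Om_{m-1}\}$.  Let $\delta$ be
as in $(*)$, with $i\le m$.  By (V2) and $(*)$ for $U_u$ we have
$k_i(\beta)<\delta$, which settles the case $i<m$.  If $i=m$, then $\delta$ is
$|W|$-closed, and $\beta<|W|$ by parts (1) and (3) of Proposition~\ref{cover}.
So $\vt_m(\beta)<\delta$.

Next let $t=\circ[v]$ with $V$ large.  We argue as in the recursion case, with
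$Q_{m+1}=W(Q)$.  The main induction, applied to $V(X_{m+1})$, reduces $L(v)$ to a
scheme $V'$ with $|V'|<\alpha_0$ and $k_{m+1}(|V'|)<|W|$.  The same map
$g^\sharp$, now sending a leaf $u$ to $\circ[u]$, reduces $L(t)$ to
$R_t=\mu X_{m+1}.(V'\amalg U)$.  Since $\alpha_0$ is a multiple of $\Om_{m+1}$, we
have $|V'|\oplus|U|<\alpha_0$.  So $|R_t|<|W|$ by (K3), and $(*)$ follows as
before.

Finally let $V=X\times X$ and $t=\circ[(t_1,t_2)]$.  At each node of a tree in
$L(t)$, either the left child is in $L(t_1)$ or the right child is in $L(t_2)$.
Starting from the root, record such a child and its side, and move to the other
child, until a leaf is reached.  This reduces $L(t)$ to
$R_t=(R_{t_1}\amalg R_{t_2})^*\times U$.  Its value is less than $|W|$ because
$|W|$ is an epsilon number.
\end{proof}

\begin{thm}
\label{upper}
For every expression $W$, we have $o(W(\Om))\le|W|_1$ and
$o(T(W))\le\vt_1(|W|_1)$.
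\end{thm}

\begin{proof}
Use the environment $Q_1=\Om$.  Each $L(q)$ is a countable ordinal, so it is a
scheme.  By Proposition~\ref{left} and induction on $|U|$, every scheme $U$ with
$|U|<\Om_2$ has $o(U(Q))\le|U|$.  Apply this to $W(X_1)$ and to $\mu X_1.W(X_1)$.
\end{proof}

\begin{exmp}
The lifting $g\mapsto g^\sharp$ also bounds $T(F)$ whenever $F(Y)$ quasi-embeds
in $W(Y)$ without enlarging supports.  Finite sets under domination quasi-embed
in $M(Y)$.  So by Altman's description \cite{Altman}, finite-image sequences of
length less than $\omega^k$ have this property; for $k=2$ one can take
$W=(X\amalg M(X))^*$, of value $\Om^\Om$.  Trees in which the children of each
vertex form such a sequence therefore have type at most $\vt(\Om^\Om)$ when
$k=2$, and less than the Bachmann--Howard ordinal for each finite $k$.
\end{exmp}

\section{Lower bounds}
\label{seclower}

We would like to send $\vt(\beta)$ to a node carrying a code for $\beta$.  Now
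$\beta\le\gamma$ does not imply $\vt(\beta)\le\vt(\gamma)$, so the codes have to
reflect a finer order.

\begin{defn}
Write $\beta\tl_j\gamma$ if $\beta\le\gamma$ and $k_i(\beta)\le k_i(\gamma)$ for
all $i\ge j$.  Let $F$ be a construction applied to one or two ordinals.  An
\emph{$n$-coding} of an ordinal $\theta$ in $F$ is a map $c:\theta\to F$ such that
\begin{enumerate}
\item for each $1\le j\le n$, $c$ is a quasi-embedding when $\theta$ and the
arguments of $F$ are ordered by $\tl_j$;
\item $k_i(\zeta)\le k_i(\beta)$ for all $i\le n$ and $\zeta\in\supp c(\beta)$.
\end{enumerate}
\end{defn}

By (K1), below $\Om_n$ only the $k_i$ with $i<n$ matter in $\tl_j$.  In
particular, $\tl_n$ is the usual order on $\Om_n$.  Codings can be substituted
into one another, by Proposition~\ref{normal}.

\begin{prop}
\label{codebasic}
Let $F$ be a basic operation applied to nonzero ordinals, and let $\theta$ be its
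type.  Then $\theta$ has an $n$-coding in $F$ for every $n\le N$.
\end{prop}

\begin{proof}
Write $E_c(\beta)$ for the union of the $E(\zeta)$ with $\zeta\in\supp c(\beta)$.
It is enough to find a quasi-embedding $c$, for the usual orders, such that
\[ E_c(\beta)\subseteq E(\beta)\subseteq E_c(\beta)\cup E(\gamma)
\qquad\text{whenever }\beta<\theta\text{ and }\beta\le\gamma\le\theta. \]
Indeed, the first inclusion gives (2).  If $c(\beta)\le c(\gamma)$ over $\tl_j$,
then $\beta\le\gamma$, and each label of $c(\beta)$ is $\tl_j$-below a label of
$c(\gamma)$.  The two inclusions then give $\beta\tl_j\gamma$.  We check that the
usual linearizations have this property.

\emph{Unions.}  Assign each term in the Cantor normal form of
$\alpha_1\oplus\alpha_2$ to the summand it came from.  Write $\beta=\pi+\xi$,
where $\pi$ is the sum of an initial run of these terms and $\xi$ is less than
the next term.  Send $\beta$ to $\pi'+\xi$ in the summand of that next term, where
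$\pi'$ is the sum of the terms of $\pi$ from the same summand.  This map is
strictly increasing on the preimage of each summand.  The inclusions hold because
the normal form of $\gamma$ also begins with $\pi$.

\emph{Products.}  First let $\xi<\omega^{a\oplus b}$.  Apply the map for
$a\amalg b$ to each exponent of $\xi$, and collect the results into
$\xi_1<\omega^a$ and $\xi_2<\omega^b$.  Then $\xi\mapsto(\xi_1,\xi_2)$ is a
quasi-embedding, as one sees from the largest exponent at which two ordinals
differ.

In general, let the factors be $\sum_i\omega^{a_i}$ and $\sum_l\omega^{b_l}$.  List
the terms $\omega^{a_i\oplus b_l}$ of $\theta$ in weakly decreasing order,
breaking ties lexicographically.  This listing extends the product order on the
pairs $(i,l)$.  If $\beta=\pi+\xi$, where $\pi$ is the sum of the terms before
$(i,l)$ and $\xi<\omega^{a_i\oplus b_l}$, put
\[ c(\beta)=\Bigl(\sum_{i'<i}\omega^{a_{i'}}+\xi_1,\
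\sum_{l'<l}\omega^{b_{l'}}+\xi_2\Bigr). \]
This is a quasi-embedding.  The first inclusion holds because $\pi$ contains the
terms indexed by $(i',l)$ and $(i,l')$.  For the second, $\gamma$ begins with
$\pi$, and each exponent $x$ of $\xi$ satisfies $x\le x'\le a_i\oplus b_l$ for
some exponent $x'$ of $\gamma$.  So the case of unions applies to $x$ and $x'$.

\emph{Strings over $\alpha$.}  If $\alpha$ is an epsilon number $\eps$ plus a
finite ordinal, put $\lambda=\eps$ and $\kappa=\eps^\omega$.  Otherwise put
$\lambda=1$ and $\kappa=\omega$.  Then $\theta=\kappa^{\omega^{-\lambda+\alpha}}$.
For $\beta<\kappa$, let $c(\beta)$ be the string of base-$\eps$ digits of $\beta$
in the first case, and a string of $\beta$ zeros in the second.  If
$\kappa^{\omega^a}\le\beta<\kappa^{\omega^{a+1}}$, let $\beta_d,\ldots,\beta_0$ be
the digits of $\beta$ in base $\kappa^{\omega^a}$, let $z=\lambda+a$, and put
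\[ c(\beta)=c(\beta_d)\,z\,c(\beta_{d-1})\,z\cdots z\,c(\beta_0). \]
All other letters here are less than $z$.  If one such string embeds in another,
then either the top letter increases, or its multiplicity increases, or the
corresponding segments embed in each other.  By induction $c$ is a
quasi-embedding.  We have $E(\beta)=E_c(\beta)$, except that in the first case
$E(\beta)$ also contains $\eps$ when $\beta\ge\eps$.  In that event
$\eps\in E(\gamma)$ as well.

\emph{Multisets over $\alpha$.}  For $M(\alpha)$, send $\beta$ to its multiset of
exponents.

For $\Md(\alpha)$, cut $\alpha=\sum_i\omega^{a_i}$ into intervals.  A summand with
$a_i=\eps+k$, for an epsilon number $\eps$ and finite $k$, is cut into $\omega^k$
intervals of length $\eps$.  Any other summand is cut into singletons.  Then
$\hat\alpha$ is cut into corresponding intervals $\hat I$, of lengths $\eps\omega$
and $1$, and $E(\min\hat I)=E(\min I)$.  Write $\beta$ as a decreasing finite sum
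$\sum_I\omega^{\min\hat I}\beta_I$, with $\beta_I<\eps^\omega$ or $\beta_I<\omega$
respectively.  If $I$ is a singleton, put $\beta_I$ copies of its point into
$c(\beta)$.  Otherwise let $b_1,\ldots,b_d$ be the base-$\eps$ digits of
$\beta_I$, most significant first, and put in the points
$\min I+b_1+\cdots+b_l$ for $1\le l\le d$.

Suppose $c(\beta)\le c(\gamma)$, and let $I$ be the highest interval with
$\beta_I\ne\gamma_I$.  After we cancel the common part above $I$, the part of
$c(\beta)$ in $I$ embeds in that of $c(\gamma)$.  So it is either smaller in size,
or of the same size and termwise no larger when sorted.  Either way
$\beta_I<\gamma_I$, and $\beta<\gamma$.  As $E(b_l)\subseteq E(b_1+\cdots+b_l)$,
we have $E(\beta)=E_c(\beta)$, except that $E(\beta)$ also contains $\eps$ when
some $\beta_I\ge\eps$.  Then the leading exponent of $\gamma$ lies between
$\min\hat I+\eps$ and $\hat\alpha$, so $\eps\in E(\gamma)$.
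\end{proof}

Ordinals which are not epsilon numbers need codes as well.  These must have
support strictly below the ordinal coded, which is more than a coding promises.
They must also be above none of the codes used for values of $\vt$.  We can
extract them from any copy of $\Om^2$.

\begin{prop}
\label{pairing}
Let $V$ be an expression, and let $e:\Om_n^2\to V(\Om_n)$ be a quasi-embedding for
the usual orders.  To each nonzero $\xi<\Om_n$ which is not an epsilon number one
can assign $p(\xi)\in V(\Om_n)$ so that:
\begin{enumerate}
\item $\supp p(\xi)$ is a nonempty set of ordinals less than $\xi$;
\item $E(\xi)$ is the union of the $E(\zeta)$ with $\zeta\in\supp p(\xi)$;
\item $p(\xi)\le p(\eta)$ implies $\xi\le\eta$;
\item $p(\xi)\le e(\beta)$ for some $\beta<\Om_n^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Om$ for $\Om_n$.  Each element of $V(\Om)$ has the form
$\sigma(\bar\zeta)$, where $\bar\zeta$ lists its support in increasing order and
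$\sigma$ is one of countably many shapes.  By relabeling, we can also fill
$\sigma$ with a tuple that is not increasing.

Apply the $\Delta$-system lemma to the supports of $e(\Om a+b)$ for each fixed
$a$, and then to the resulting roots as $a$ varies.  We obtain a shape $\sigma$,
an increasing tuple $\bar c=(c_0,\ldots,c_{r-1})$, and unbounded sets
$A\subseteq\Om$ and $B_a\subseteq\Om$ such that
\[ e(\Om a+b)=\sigma(\bar c;\bar x_a;\bar y_{ab})\qquad(a\in A,\ b\in B_a). \]
The three tuples have fixed lengths.  The entries of $\bar x_a$ eventually exceed
any given ordinal below $\Om$ as $a$ grows, and so do the entries of
$\bar y_{ab}$ as $b$ grows.  The last tuple is nonempty since $e$ is injective.

For $x\le y$, let $P(x,y)$ be the result of filling the first $r$ places of
$\sigma$ with $\min(i,x)$ for $i<r$, all the middle places with $x$, and all the
last places with $y$.  By Proposition~\ref{normal}(3), $P(x,y)$ is below some
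$e(\Om a+b)$.

We claim that $P(x,y)\not\le P(x',y')$ if $x\ge r$ and $x>x'$.  Suppose otherwise.
We define a strictly increasing map $\psi$ on $\{0,\ldots,r-1,x,y,x',y'\}$.  Begin
with the points below $x$, taking $\psi(i)=c_i$ for $i<r$.  Choose $a'\in A$ with
$\bar x_{a'}$ above $\psi(x')$, then $a>a'$ in $A$, and any $b\in B_a$.  Extend
$\psi$ so that $\psi(x)$ is above $\bar x_a$ and $\bar y_{ab}$.  Then choose
$b'\in B_{a'}$ with $\bar y_{a'b'}$ above $\psi(y')$.  Proposition~\ref{normal}
gives
\[ e(\Om a+b)\le V(\psi)P(x,y)\le V(\psi)P(x',y')\le e(\Om a'+b'), \]
contradicting $a>a'$.  This proves the claim.  It also shows that the middle
tuple is nonempty, so $x,y\in\supp P(x,y)$.

Now let $\omega^d$ be the last term in the Cantor normal form of $\xi$.  Put $x=0$
if $d=0$, and $x=r+d$ otherwise.  Let $y$ be the sum of the other terms of $\xi$,
or $y=x$ if there are none.  Then $x\le y<\xi$ and $\xi=y+\omega^d$.  Put
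$p(\xi)=P(x,y)$.  Properties (1), (2) and (4) are now clear.  If
$p(\xi)\le p(\eta)=P(x',y')$, then $y\le y'$ by Proposition~\ref{normal}(1), and
$x\le x'$ by the claim.  So $\xi\le\eta$.
\end{proof}

\begin{prop}
\label{nonempty}
If $V$ is pure, there is a quasi-embedding $f:V(\Om)\to V(\Om)$ with
$\emptyset\ne\supp f(v)\subseteq\supp v\cup\{0\}$ for all $v$.
\end{prop}

\begin{proof}
For $X$ use the identity.  For a union treat both summands, and for a product
treat a pure factor.  If $U$ is nonconstant, choose $u_0\in U(\Om)$ with support
$\{0\}$.  For $U^*$, $M(U)$ and $\Md(U)$, adjoin $u_0$.

For $T_{V_1}(U)$, note that $V_1$ has a shape $\sigma$ with two places.
Otherwise it would be built from $X$ and constants by unions and products with
constants, and would have type less than $\Om^2$ on $\Om$.  Put
$s'=\circ[\sigma(s,s)]$ and $f(s)=\circ[\sigma(s',u_0)]$.  If $f(s)\le f(t)$, then
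$s'$ is below $t'$ or $u_0$.  Since $u_0$ is a leaf, $s'\le t'$, and this implies
$s\le t$.
\end{proof}

\begin{prop}
\label{codetree}
Let $V$ be pure, and suppose $\alpha_0=|V|_n$ is at least $\Om_n^2\omega$ and has
an $n$-coding $e$ in $V(\Om_n)$.  Alternatively, let $V=X\times X$ and
$\alpha_0=0$.  Let $\lambda=\Om_{n-1}+\rho<\Om_n$ and
$\theta=\vt_n(\alpha_0+\rho)$.
\begin{enumerate}
\item If $n\ge2$, then $\theta$ has an $(n-1)$-coding in $T_V(\lambda)$.
\item If $n=1$, then $\theta$ quasi-embeds in $T(V\amalg\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct one map $\tau$ for both parts.  Put $\alpha=\alpha_0+\rho$.  Write
$\tl$ for $\tl_j$, where $j<n$ is arbitrary in (1) and $j=1$ in (2).  In (2) we
refer to $\circ[\zeta]$, for $\zeta<\lambda$, as the leaf $\zeta$, and by
Proposition~\ref{nonempty} we assume that all values of $e$ have nonempty
support.  Take $p$ from Proposition~\ref{pairing}, applied to the restriction of
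$e$.  If $V=X\times X$, apply it to $\Om_na+b\mapsto(a,b)$ instead.

\emph{The last closed point.}  Let $\delta$ be the supremum of $\Om_{n-1}$ and the
$\alpha$-closed ordinals between $\Om_{n-1}$ and $\theta$.  Either
$\delta=\Om_{n-1}$, or $\delta$ is $\alpha$-closed and $\delta\le k_n(\alpha)$.  So
$\delta<\theta$.  By (K4), every epsilon number strictly between $\delta$ and
$\theta$ is $\vt_n(\beta)$ for a unique $\beta<\alpha$.  If $\delta>\Om_{n-1}$,
closedness forces $k_n(\beta)\ge\delta$.

It follows that $\delta\tl\xi$ whenever $\delta\le\xi<\theta$.  This is trivial if
$\delta=\Om_{n-1}$.  Otherwise induct on $\xi$.  If $\xi$ is not an epsilon
number, pass to the largest element of $E(\xi)$.  If $\xi=\vt_n(\beta)>\delta$,
pass to $k_n(\beta)$ and use (K2).

\emph{Ordinals below $\delta$.}  Suppose first that $k_n(\alpha_0)<\delta$, as is
always so for $n\ge2$ by (V2).  Then $\delta\le\lambda$, and for $\xi<\delta$ we
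let $\tau(\xi)$ be the leaf $\xi$.

Suppose instead that $n=1$ and $0<\delta\le k_1(\alpha_0)$.  By (V2), $V$ contains
a constant of type at least $\delta$.  By induction on expressions, every
constant in $V$ embeds in $V(\{\circ\})$.  So we can let $\tau$ quasi-embed
$\delta$ in the trees $\circ[v]$ with $v\in V(\{\circ\})$.  These all have
height $1$.

\emph{Ordinals from $\delta$ on.}  If $\delta=0$, put $\tau(0)=\circ$.  If
$\xi=\vt_n(\alpha_0+\rho')>\delta$ with $\rho'<\rho$, let $\tau(\xi)$ be the leaf
$\Om_{n-1}+\rho'$.  For all other $\xi$ with $\delta\le\xi<\theta$, put
$\tau(\xi)=\circ[V(\tau)c(\xi)]$, where
\[
c(\xi)=\begin{cases}
p(1)&\text{if }\xi=\delta,\\
p(\xi)&\text{if $\xi>\delta$ is not an epsilon number},\\
e(\Om_n^2+\beta)&\text{if }\xi=\vt_n(\beta)>\delta\text{ with }\beta<\alpha_0.
\end{cases}
\]
The last line makes sense because $\Om_n^2+\alpha_0=\alpha_0$ when
$\alpha_0\ne0$.  In that line, each $\zeta\in\supp c(\xi)$ has
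$k_n(\zeta)\le k_n(\beta)<\xi$, and $k_i(\zeta)\le k_i(\beta)=k_i(\xi)$ for $i<n$.
Together with Proposition~\ref{pairing}, this shows:
\begin{enumerate}
\item[$(\dagger)$] if $\zeta\in\supp c(\xi)$, or if $\xi>\delta$ and $\tau(\xi)$ is
the leaf $\zeta$, then $\zeta<\xi$ and $\zeta\tl\xi$.
\end{enumerate}
So $\tau$ is well defined, and for $n\ge2$ it satisfies the second condition for
a coding.

\emph{Comparison.}  We show by induction on $\eta$ that $\tau(\xi)\le\tau(\eta)$
implies $\xi\tl\eta$.

Let $\eta<\delta$.  It is enough to rule out $\xi\ge\delta$.  If
$k_n(\alpha_0)<\delta$, then for $\xi\ge\delta$ the tree $\tau(\xi)$ is a $V$-node
or a leaf of index at least $\delta$, so it is not below the leaf $\eta$.  In the
other case $\tau(\xi)$ is a leaf from $\lambda$, or it has height at least $2$
because $c(\xi)$ has nonempty support.  Neither kind of tree is below $\circ[v]$
with $v\in V(\{\circ\})$.

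Now let $\eta\ge\delta$.  We are done if $\xi=\delta$, or if $n=1$ and
$\xi<\delta$, or if $\tau(\eta)=\circ$.  If $\tau(\xi)$ is below a child of
$\tau(\eta)$, use the induction and $(\dagger)$.  So we may assume that two leaves
are being compared, or two $V$-nodes at their roots.  Observe that, by (K3),
$\beta\tl\gamma$ implies $\vt_n(\beta)\tl\vt_n(\gamma)$.  For two leaves, this
observation applies if $\xi>\delta$, and $(\dagger)$ applies if $\xi<\delta$.

For two nodes, the induction and Proposition~\ref{normal}(2) give
$c(\xi)\le c(\eta)$ over $\tl$, and hence also over the usual order.  Suppose
$\xi=\vt_n(\beta)$.  By Proposition~\ref{pairing}(4), $c(\eta)$ is not a value of
$p$.  So $\eta=\vt_n(\gamma)$ with $c(\eta)=e(\Om_n^2+\gamma)$.  Since $e$ is a
coding, $\beta\tl\gamma$, and the observation applies.

Suppose finally that $\xi$ is not an epsilon number.  By
Proposition~\ref{normal}(1) and $(\dagger)$, every $\zeta\in\supp p(\xi)$ has
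$\zeta<\eta$ and $\zeta\tl\eta$.  By Proposition~\ref{pairing}(2), it follows that
$k_i(\xi)\le k_i(\eta)$ for $i\ge j$, and that $\xi<\eta$ if $\eta$ is an epsilon
number.  If $\eta$ is not one, then $\xi\le\eta$ by
Proposition~\ref{pairing}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be large.  By Theorem~\ref{upper}, $|V|_1\ge\Om^2\omega$.  Then also
$|V|_n\ge\Om_n^2\omega$ wherever this is defined.  For if $V$ contains a tree
operator, then $|V|_n$ is at least an epsilon number above $\Om_n$.  If it does
not, then $|V|_n$ results from $|V|_1$ by replacing $\Om_1$ with $\Om_n$ in the
iterated Cantor normal form.

We show by induction on $W$ that $|W|_n$ has an $n$-coding in $W(\Om_n)$ whenever
it is defined.  For $X$ use the identity, and for a constant use a maximum
linearization.  For the basic operations use Proposition~\ref{codebasic}.  For
$T_V(U)$ use Proposition~\ref{codetree}(1) at level $n+1$, with $\lambda=|U|_n$.

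Taking $n=1$, we get a map $e:|W|_1\to W(\Om)$ which reflects $\tl_1$, and so
reflects $\le$.  With Theorem~\ref{upper}, this gives $o(W(\Om))=|W|_1$ and
$o(T(W))\le\vt(o(W(\Om)))$.  If $W$ is large, write it as $V\amalg C$, with $V$
pure and large and $C$ constant or empty.  Then $o(W(\Om))=|V|_1+o(C)$.  Since
$T(V\amalg o(C))$ quasi-embeds in $T(W)$, Proposition~\ref{codetree}(2) gives the
reverse inequality.
\end{proof}

\section{Trees with the gap condition}
\label{secgap}

We treat unordered trees.  For ordered trees, replace $\Md$ by ${}^*$ throughout.
The values do not change, since both operations send an epsilon number $\eps$ to
$\eps^\omega$.

Let $G_n(Y)$ consist of the finite trees with labels in $\{0,\ldots,n-1\}$, except
that a leaf may instead carry an element of $Y$.  We order it by strong gap
embeddings.  A leaf carrying $y$ must go to a leaf carrying some $y'\ge y$, and
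counts as having label $-1$ in the gap condition.  Thus $G_0(Y)=Y$.  We recall the
proof of the following decomposition.

\begin{prop}[Freund \cite{Freund}]
\label{decomp}
Let $V_n=\Md(G_{n-1}(X))$.  The trees in $G_n(Y)$ with root label at most $0$ form
a copy of $T_{V_n}(Y)$, and $G_n(Y)\cong G_{n-1}(T_{V_n}(Y))$.
\end{prop}

\begin{proof}
Let $Z$ be the set of trees with root label at most $0$.  Cut a tree at the first
vertex of label at most $0$ on each branch that has one, and subtract $1$ from
the labels before the cut.  This identifies $G_n(Y)$ with $G_{n-1}(Z)$ as a set.
A strong gap embedding sends the part before the cut into the part before the
cut.  As it preserves meets, it sends distinct cut-off subtrees into distinct
cut-off subtrees.  The gap condition is vacuous at the roots of those subtrees.
So the identification is an isomorphism.

A tree with root label $0$ is a multiset of trees from $G_{n-1}(Z)$.  An embedding
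between two such trees either sends root to root, giving a comparison in
$V_n(Z)$, or lands inside one cut-off subtree.  These are the clauses that define
$T_{V_n}(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Take $N>n$.  By Proposition~\ref{decomp}, $G_n$ is the expression
\[ T_{V_1}(T_{V_2}(\cdots T_{V_n}(X)\cdots)), \]
and each $V_i$ is pure and large.  By induction on $i$, Definition~\ref{values}
gives $|G_i|_m=\gamma_{i,m}$ and $|V_{i+1}|_m=\gamma_{i,m}^{\,\omega}$ for $m\ge1$
and $i+m\le N$.

Let $V=\Md(U)$ be one of the $V_i$, and let $C$ be a countable well partial order,
possibly empty.  Clearly $T_V(C)$ embeds in $T(V\amalg C)$.  Conversely, let
$z=\circ[\emptyset]$, fix $u_0\in U(\{z\})$, and define
\[ \varphi(\circ)=z,\qquad\varphi(\circ[c])=c,\qquad
\varphi(\circ[v])=\circ[V(\varphi)v+\{u_0\}]. \]
Only $\varphi(\circ)$ is below $z$, and $u_0$ can be canceled from comparisons of
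multisets.  So the induction used for $g^\sharp$ shows that $\varphi$ quasi-embeds
$T(V\amalg C)$ in $T_V(C)$.  By Theorem~\ref{main},
\[ o(T_{V_i}(C))=\vt_1\bigl(\gamma_{i-1,1}^{\,\omega}+o(C)\bigr). \]
Applying this for $i=n,\ldots,1$, starting from $C=\emptyset$, gives
$o(G_n(\emptyset))=\gamma_{n,0}$.

On trees with root label $0$, every gap embedding is strong.  Moreover, adding a
new root with label $0$ quasi-embeds all trees, under gap embeddings, into these.
So the type under gap embeddings is
$o(T_{V_n}(\emptyset))=\vt_1(\gamma_{n-1,1}^{\,\omega})$.
\end{proof}

For recursion through finite power sets or finite-image sequences, we have
obtained only upper bounds.  The type of the output of these constructions is not
determined by the type of the input, so Proposition~\ref{codebasic} has no direct
analogue for them.  We have also not treated gap conditions with transfinite
labels.

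\end{document}
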